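\documentclass{article}
\usepackage{amsmath,amssymb,amscd}
\newcommand{\C}{\mathbf C}
\newcommand{\Q}{\mathbf Q}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\DB}{\underline{\Omega}^0}
\newcommand{\ee}{\mathbf e}
\newcommand{\oo}{\mathfrak o}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\smallskip\noindent{\em Proof}. }
\newcommand{\qed}{\hfill$\square$\medskip}
\title{Projectivity of K\"ahler Moishezon spaces and the optimal
condition on their singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{center}{\bf Abstract}.\end{center}

Moishezon proved that his manifolds are projective as soon as they are
K\"ahler [Mo 1], and found singular spaces for which this fails [Mo 2].
After Vuono's work on isolated singularities [V], Namikawa extended the
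criterion to 1-rational singularities, that is, to normal $X$ with
$R^1\pi_*\cO_Y=0$ for a resolution $\pi:Y\to X$ [Na, Theorem 6].
Koll\'ar [Ko] replaced the K\"ahler class by any rational class satisfying
Seshadri's inequality, and kept the hypothesis on the singularities. The
criteria of [VP], [CH] and [HLX] concern log terminal, hence rational,
singularities.

This paper determines the exact condition on normal singularities in
dimension at least three. We call a normal variety {\em essentially
1-rational} if its Du Bois complex $\DB$ has no cohomology in degree one and
$R^1\pi_*\Q$ has no non-zero section over any \'etale chart. This is strictly
weaker than 1-rationality. We prove that in {\em every} K\"ahler Moishezon
variety the essentially 1-rational locus is quasi-projective. In particular,
an essentially 1-rational K\"ahler Moishezon variety is projective
(Theorem 7).

In dimension at least three the converse holds: if a normal variety is not
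essentially 1-rational, then its singularities occur on a
non-quasi-projective open subset of a K\"ahler Moishezon variety which has no
other singularities in that subset (Theorem 12). For an isolated singularity
the open subset can be taken to be the whole compact variety (Theorem 13).

The Appendix shows that the converse is false for surfaces. We do not
classify the exceptions there.

\begin{center}
{\bf 1. The quasi-projective locus of a K\"ahler Moishezon variety}
\end{center}

Schemes and algebraic spaces are separated and of finite type over $\C$. A
variety is an irreducible reduced scheme. A Moishezon variety is an
irreducible reduced compact complex space bimeromorphic to a projective
variety. It is a proper algebraic space [A 2], and we use GAGA freely.
Constructible sheaves are taken in the classical topology.

K\"ahler forms are those of [Gr]: they have smooth strictly plurisubharmonic
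local potentials. If $\mu:X'\to X$ is projective, $A$ is $\mu$-ample and
$\omega$ is a K\"ahler form on a compact space $X$, then $N\mu^*\omega$ plus a
suitable curvature form of $A$ is K\"ahler for $N\gg0$ [Fu, Lemma 4.4].

Let $X$ be a normal algebraic space and $\pi:Y\to X$ a resolution with $Y$
quasi-projective. Put
$$\cG_X:=R^1\pi_*\cO_Y,\qquad \Lambda_X:=R^1\pi_*\Q_Y .$$
These sheaves do not depend on $Y$, commute with \'etale base change, and are
supported in codimension at least two. Their sections pull back under
dominant morphisms. Write $\ee=\exp(2\pi\sqrt{-1}\,\cdot\,)$. Since $X$ is
normal, the exponential sequence gives an exact sequence of analytic sheaves
\begin{equation}
0\to R^1\pi_*\Z\to\cG_X\xrightarrow{\ \ee\ }R^1\pi_*\cO_Y^* .
\end{equation}

Let $\varepsilon:Y_\bullet\to X$ be a proper hypercovering by smooth
quasi-projective schemes with $Y_0=Y$. The Du Bois complex is
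$\DB_X=R\varepsilon_*\cO_{Y_\bullet}$. If $X$ is compact, then
$H^i(X,\C)\to H^i(X,\DB_X)$ is the projection onto $\mathrm{Gr}^0_F$ of the
mixed Hodge structure ([De], [DB]). If $X$ has Du Bois singularities, for
instance log canonical ones [KK], then $\DB_X=\cO_X$.

\st{Definition 1}. An algebraic space $X$ is {\em essentially 1-rational} if
it is normal and

(a) $\cH^1(\DB_X)=0$,

(b) $H^0(V,\Lambda_V)=0$ for every \'etale morphism $V\to X$.

\noindent These conditions are \'etale local. For any irreducible reduced $X$
we denote by $X^\circ$ the largest Zariski open subset satisfying them.

\st{Lemma 2}. {\em For normal $X$ the map $\cH^1(\DB_X)\to\cG_X$ is injective.
A 1-rational space is essentially 1-rational.}

\pf By the spectral sequence of $\varepsilon$, the kernel is a quotient of the
sheaf of functions $f$ on $Y_1$ which satisfy the cocycle condition on $Y_2$.
Let $e,e'\in Y_1$ have the same image $(y,y')$ in $Y\times_XY$, and let $d$ be
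the degenerate edge at $y'$. Some point of $Y_2$ has edges $e,d,e'$, so
$f(e)+f(d)=f(e')$. Taking $e=e'$ gives $f(d)=0$. Hence $f$ comes from a
function on $Y\times_XY$ which vanishes on the diagonal. If $F$ is a fibre of
$\pi$, then by properness this function takes finitely many values on
$F\times F$, each on a closed set. As $F$ is connected, $f=0$. The second
assertion follows from the first and from (1). \qed

\st{Example 3}. Let $F,G$ be general cubic forms in three of the four
coordinates of $\PP^3$, and let
$$X=\{uF+vG=0\}\subset\PP^1\times\PP^3 .$$
This normal threefold is singular along the curve $\Sigma\cong\PP^1$ of
vertices. Blowing up $\Sigma$ gives a resolution whose exceptional divisor is
the smooth elliptic surface $g:E\to\Sigma$ of the pencil, and
$K_Y+E=\pi^*K_X$. So $X$ is log canonical and (a) holds.

We have $\Lambda_X=R^1g_*\Q\ne0$, so $X$ is not 1-rational. The monodromy
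group of $g$ is $SL_2(\Z)$, and no subgroup of finite index fixes a non-zero
vector. The singular fibres are nodal, and their $H^1$ injects into that of
nearby fibres. Hence (b) holds. The same argument applies to $X\times\PP^k$.

\medskip
For $\mathcal F=\Z,\C,\cO,\cO^*$ let $C(\mathcal F)$ be the cone of
$\mathcal F_X\to R\pi_*\mathcal F_Y$, formed with Godement resolutions. It has
no cohomology in degrees $\le0$, so
$H^1(X,C(\mathcal F))=H^0(X,R^1\pi_*\mathcal F)$.

\st{Proposition 4}. {\em If $X$ is a normal Moishezon variety, then every
global section of $\cG_X$ vanishes on $X^\circ$.}

\pf Let $C'$ be the cone of $\DB_X\to R\pi_*\cO_Y$, so that we have maps
$C(\C)\to C(\cO)\to C'$. Put $H:=\ker(H^2(X,\C)\to H^2(Y,\C))$. Since
$\mathrm{Gr}^0_F$ is exact on mixed Hodge structures, there is a commutative
diagram with exact rows
$$\begin{CD}
H^1(Y,\C)@>>>H^0(X,R^1\pi_*\C)@>>>H@>>>0\\
@VVV @VVV @VVV\\
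H^1(Y,\cO_Y)@>>>H^1(X,C')@>>>\mathrm{Gr}^0_FH@>>>0 .
\end{CD}$$
The outer vertical maps are surjective, hence so is the middle one. Given
$s\in H^0(X,\cG_X)$, we therefore find $\lambda\in H^0(X,R^1\pi_*\C)$ such
that $s-\lambda$ maps to zero in $H^1(X,C')$, and so in $H^0(X,\cH^1(C'))$.
Thus $s-\lambda$ is a section of $\cH^1(\DB_X)$. It vanishes on $X^\circ$ by
(a), and $\lambda$ vanishes there by (b). \qed

A section of $\cG$ supported at one point extends by zero to any normal
compactification. So Proposition 4 shows that an {\em isolated} singularity is
essentially 1-rational only if it is 1-rational.

The next proposition is used in both directions of our main result. It kills
a section of $\cG$ without touching the singularities outside its support.
The use of admissible blow-ups in the proof follows Raynaud's approach to
rigid geometry.

\st{Proposition 5}. {\em Let $W$ be an irreducible normal algebraic space,
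$B\subsetneq W$ a closed subset, and $s$ a section of $\cG_W$ supported in
$B$. Then $s$ pulls back to zero on the normalized blow-up of some ideal whose
zero set is contained in $B$.}

\pf Call a blow-up {\em admissible} if its centre lies in $B$, and write $B$
also for inverse images of $B$. By the flattening theorem [RG, I, 5.2.2 and
\S5.7], a morphism of finite type which is flat outside $B$ has flat strict
transform after an admissible blow-up. In particular, admissible blow-ups of
finitely many \'etale $W$-schemes are all dominated by the base change of a
single admissible blow-up of $W$. So at any stage we may blow up admissibly
and pass to the members of a finite affine \'etale covering.

We may thus assume that $W$ is an affine variety, $B=\{b=0\}$, the open set
$V:=W\setminus B$ is normal, and $s\in H^1(Y,\cO_Y)$ for a resolution
$\pi:Y\to W$. A power of $b$ kills $s$. Hence, on a finite affine covering
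$\{Y_i\}$ of $Y$, the class $s$ is represented by a cocycle
$\varphi_i-\varphi_j$ with $\varphi_i\in\cO(Y_i)[1/b]$. The $\varphi_i$ define
a global section $\varphi$ of $\cO_Y[1/b]/\cO_Y$.

Let $\oo=\bigcup_m\C[[t^{1/m}]]$ and let $K$ be its fraction field, which is
algebraically closed. An {\em arc} is a morphism from $\mathrm{Spec}\,\oo$
whose generic point is not in $B$. On a reduced affine $W$-scheme, a function
regular outside $B$ is integral over the coordinate ring if and only if its
value on every arc lies in $\oo$. An arc $\gamma$ of $Y$ gives an element
$\varphi(\gamma)\in K/\oo$.

\smallskip
(i): {\em The element $\varphi(\gamma)$ depends only on
$\delta=\pi\circ\gamma$.} The lifts of $\delta$ are the $K$-points of a
connected projective $K$-scheme. Any two are joined by a chain of curves, so
we may assume that both come from points of one smooth projective curve
mapping to this scheme. After replacing $t$ by a root, semistable reduction
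gives a projective model $\mathcal C$ of the curve over $\C[[t]]$ which maps
to $Y$ and has reduced connected special fibre. Then
$H^0(\mathcal C,\cO/t^k)=\C[[t]]/t^k$ for all $k$. So the pull-back of
$\varphi$ to $\mathcal C$ is constant, which proves the assertion. We write
$\varphi(\delta)$ from now on.

\smallskip
(ii): We prove the following by induction on $\dim Z$.

\smallskip\noindent
{\bf Claim}. {\em Let $Z\subset V$ be closed. There are an admissible blow-up
of $W$, a finite affine open covering $\{W_a\}$ of it, and functions
$c_a\in\cO(W_a)[1/b]$, such that $\varphi(\delta)=c_a(\delta)$ in $K/\oo$ for
every arc $\delta$ of $W_a$ with generic point in $Z$.}

\smallskip
When we pass to a chart of a blow-up, we replace $Y$ by its strict transform.
The Claim does not use the smoothness of $Y$.

The case $Z=\emptyset$ is trivial. Otherwise choose a closed $Z_1\subset Z$ of
smaller dimension such that $Z\setminus Z_1$ is smooth and has a finite
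\'etale covering $M$ contained in $\pi^{-1}(Z\setminus Z_1)$. Apply the Claim
to $Z_1$, pass to a chart and subtract $c_a$ from $\varphi$. We may then
assume that $\varphi(\delta)=0$ for all arcs with generic point in $Z_1$.

Now the restriction of $\varphi_i$ to $\pi^{-1}(Z_1)$ is integral over
$\cO(Y_i)$. Let $I\subset\cO(W)$ be the ideal of the closure of $Z_1$. By the
Nullstellensatz there are monic polynomials $P_i$ over $\cO(Y_i)$ and an
integer $k>0$ with
$$P_i(\varphi_i)\in b^{-k}I\,\cO(Y_i).$$
Hence $\varphi(\delta)=0$ for every arc along which $b^k$ divides $I$. Blow up
$I+(b^k)$. On the chart where $b^k$ generates this ideal we take $c_a=0$. On a
chart where some $g\in I$ generates it, $g$ is invertible outside $B$, so the
chart does not meet $Z_1$.

We are reduced to the case where $M$ is finite \'etale over all of $Z$. Apply
flattening to the map between the closures of $M$ and $Z$, and pass to affine
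charts. Then the closure $\overline M\subset Y$ is finite over $W$, hence
affine. So $\varphi|_{\overline M}$ is represented by a single function
$\psi\in\cO(\overline M)[1/b]$. Let $c\in\cO(V)$ extend the function
$\mathrm{Tr}_{M/Z}(\psi)/\deg(M/Z)$. For an arc $\delta$ with generic point in
$Z$, the value $c(\delta)$ is the mean of the values of $\psi$ on the lifts of
$\delta$ to $\overline M$. By (i) each of these is $\varphi(\delta)$ modulo
$\oo$. Since $\Q\subset\oo$, the Claim follows.

\smallskip
(iii): Take $Z=V$, and take a resolution of $W_a$ which maps to $Y$. On the
inverse image of $Y_i$ the function $\varphi_i-c_a$ has values in $\oo$ on all
arcs, so it is regular. Therefore the cocycle $\varphi_i-\varphi_j$ is a
coboundary over $W_a$. \qed

The following lemma replaces the descent of numerically trivial line bundles
[KM, 12.1.4] on which [Na] and [Ko] rest. The idea of projecting to the
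N\'eron--Severi space is used by Boucksom in the smooth case (see [CH,
Introduction]).

\st{Lemma 6}. {\em Let $X$ be a normal Moishezon variety and
$\theta\in H^2(X,\Q)$. There are an integer $m>0$, a line bundle $L$ on $Y$
and a section $s\in H^0(X,\cG_X)$ such that}

(1) $(L.\Gamma)=m(\theta.\pi_*\Gamma)$ {\em for every curve $\Gamma\subset Y$,
and}

(2) {\em the class of $L$ in $H^0(X,R^1\pi_*\cO_Y^*)$ is $\ee(s)$.}

\pf The image $P$ of $H^2(X,\Q)$ in $H^2(Y,\Q)$ is a polarizable Hodge
substructure. Write $P=P'\oplus P''$, where $P'$ is the space of Hodge classes
and $P''$ is a complementary substructure. The degree on a curve is a morphism
$P''\to\Q(-1)$. It is zero because $P''$ is semisimple and has no Hodge
classes.

Let $\pi^*\theta'$ be the component of $\pi^*\theta$ in $P'$. For a suitable
$m$, the class $m\theta'$ lifts to $H^2(X,\Z)$, and the pull-back of this lift
is $c_1(L)$ for a line bundle $L$. This gives (1). The exponential sequence
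gives an exact sequence
$$H^1(X,C(\cO))\to H^1(X,C(\cO^*))\to H^2(X,C(\Z)).$$
The class of $L$ in the middle group maps to the image of $c_1(L)$. That image
is zero, since $c_1(L)$ comes from $H^2(X,\Z)$. This gives (2). \qed

\st{Theorem 7}. {\em Let $X$ be a K\"ahler Moishezon variety with arbitrary
singularities. There is a birational morphism $\mu:X'\to X$ from a projective
variety which is an isomorphism over $X^\circ$. In particular $X^\circ$ is
quasi-projective, and $X$ is projective if it is essentially 1-rational.}

\pf The normalization is again K\"ahler, so we may assume that $X$ is normal.
Let $\omega$ be a K\"ahler form. As in [Na], we first approximate its class by
a rational one.

Embed $X$ topologically in some $\R^N$ by a smooth map. Being compact and
locally contractible, $X$ is a retract of a neighbourhood. So any
$\beta\in H^2(X,\R)$ is induced by a closed smooth 2-form on this
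neighbourhood. By compactness there is a constant $c$ with
$|(\beta.C)|\le c\int_C\omega$ for all curves $C\subset X$. Apply this to a
basis of $H^2(X,\Q)$. Every rational class $\theta$ close enough to
$2[\omega]$ then satisfies
\begin{equation}
(\theta.C)\ge\int_C\omega\qquad\mbox{for all curves }C\subset X .
\end{equation}

Take $m$, $L$ and $s$ from Lemma 6. By Proposition 4 the support of $s$ is
disjoint from $X^\circ$. By Proposition 5 there is a normalized blow-up
$\mu:X'\to X$, isomorphic over $X^\circ$, with $\mu^*s=0$. By Lemma 6(2), the
pull-back of $L$ to a resolution of $X'$ is locally trivial over $X'$. So it
descends to a line bundle $L'$ on $X'$, and $(L'.C)=m(\theta.\mu_*C)$ for every
curve $C\subset X'$.

Let $A$ be $\mu$-ample, and let $\omega'$ be a K\"ahler form on $X'$ which is
the sum of $N\mu^*\omega$ and a curvature form of $A$. By (2) and Lelong's
inequality there is an $\epsilon>0$ such that
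$$((NL'+A).C)\ge\int_C\omega'\ge\epsilon\,\mathrm{mult}_xC$$
for all curves $C\subset X'$ and all $x\in C$. Seshadri's criterion, which is
valid on proper algebraic spaces [Ko, \S1], says that a line bundle satisfying
such an inequality is ample. Hence $X'$ is projective. \qed

The criterion of [Ko, \S1] extends in the same way.

\st{Corollary 8}. {\em Let $X$ be a normal Moishezon variety. Assume that $X$
is essentially 1-rational, or that $H^2(X,\cO_X)\to H^2(Y,\cO_Y)$ is
injective. Then the following are equivalent.}

(1) {\em $X$ is projective.}

(2) {\em $X$ is K\"ahler.}

(3) {\em There are $\theta\in H^2(X,\Q)$ and $\epsilon>0$ with
$(\theta.C)\ge\epsilon\,\mathrm{mult}_xC$ for all curves $C$ and all
$x\in C$.}

\pf Clearly (1) implies (2), and the preceding proof shows that (2) implies
(3). Assume (3) and apply Lemma 6. In the first case $s=0$. In the second, $s$
lifts to $H^1(Y,\cO_Y)$ by the Leray spectral sequence, and we make it zero by
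twisting $L$ with a topologically trivial line bundle. So $L$ descends to $X$,
where it is ample by Seshadri's criterion. \qed

\begin{center}
{\bf 2. The converse: K\"ahler varieties with prescribed singularities}
\end{center}

We first show that any failure of Definition 1 is induced by a section of
$\cG$ supported at a single point of another variety. We then turn such a
section into a non-projective K\"ahler variety.

\st{Lemma 9}. {\em Let $V$ be a normal variety which is not essentially
1-rational. After replacing $V$ by a suitable affine variety \'etale over it,
there exist}

(1) {\em a smooth irreducible closed subset $\Sigma\subset V$ of codimension
at least two,}

(2) {\em a resolution $\pi:Y\to V$ and a smooth projective compactification
$\overline Y$, such that $E:=\pi^{-1}(\Sigma)_{\rm red}$ is a divisor and
$\overline E\cup(\overline Y\setminus Y)$ has simple normal crossings,}

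(3) {\em a non-zero section $s\in H^0(V,\cG_V)=H^1(Y,\cO_Y)$ supported on
$\Sigma$, whose restriction to $E$ extends to a class
$\eta\in H^1(\overline E,\cO_{\overline E})$.}

\pf We may assume that $V$ is affine and carries a non-zero section of
$\cH^1(\DB_V)$ or of $\Lambda_V$. Its support $\Sigma$ is Zariski closed.
Shrinking $V$, we may assume that (1) holds and that $\Lambda_V|_\Sigma$ is a
local system. Choose $Y$ and $\overline Y$ as in (2), and let $p:E\to\Sigma$
be the projection.

In the first case the section is an element of $H^1(V,\DB_V)$. Its image $s$
in $H^1(Y,\cO_Y)$ is non-zero by Lemma 2. The restriction of $s$ to
$H^1(E,\cO_E)=H^1(E,\DB_E)$ comes from
$H^1(\Sigma,\DB_\Sigma)=H^1(\Sigma,\cO_\Sigma)=0$. So we take $\eta=0$.

In the second case call the section $\lambda$. Since $p$ is projective and
surjective and $\Sigma$ is smooth, $H^2(\Sigma,\Q)\to H^2(E,\Q)$ is injective.
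So $\lambda|_\Sigma\in H^0(\Sigma,R^1p_*\Q)$ lifts to $H^1(E,\Q)$. A section of
the local system $R^1p_*\Q$ is determined by its value on one fibre $F$, and
$H^1(F)$ has weights $\le1$. By strictness we can choose the lift $\alpha$ in
$W_1H^1(E,\Q)$.

This class extends to $\overline E$. Indeed, its restrictions to the
components $E_i$ lie in $W_1H^1(E_i)=H^1(\overline E_i)$, and they agree on
the $\overline E_i\cap\overline E_j$. The Mayer--Vietoris spectral sequence of
$\overline E$ degenerates at $E_2$, so these restrictions come from a class on
$\overline E$. On $E$ that class differs from $\alpha$ by an element of $H^1$
of the dual complex, and $E$ and $\overline E$ have the same dual complex.

Let $\eta\in H^1(\overline E,\cO)$ be the image of an extension of $\alpha$.
It is algebraic by GAGA. It is non-zero on the reduced fibre $F$, because
$H^1(F,\Z)\to H^1(F,\cO_F)$ is injective. Let $\cG_\Sigma\subset\cG_V$ be the
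coherent subsheaf of sections supported on $\Sigma$. The image of $\lambda$ in
$\cG_V^{\rm an}$ is a section of $\cG_\Sigma^{\rm an}$ restricting to
$\eta|_E$. By faithful flatness of analytification, $\eta|_E$ lies in the
image of the algebraic map $\cG_\Sigma\to R^1p_*\cO_E$. Since $V$ is affine,
it is the restriction of a global section $s$ of $\cG_\Sigma$. \qed

\st{Proposition 10}. {\em In the situation of Lemma 9 there are a normal
affine variety $X_0$, a point $x_0\in X_0$, a birational morphism
$\nu:V\to X_0$ and a section $s_0$ of $\cG_{X_0}$ such that}

(1) {\em $\nu(\Sigma)=x_0$, and $\nu$ induces an open immersion
$V\setminus\Sigma\to X_0\setminus\{x_0\}$,}

(2) {\em $s_0$ is supported at $x_0$, and $\nu^*s_0\ne0$.}

\pf Let $A=\cO(V)$ and let $I\subset A$ be the ideal of $\Sigma$. The subring
$\C+I$ is integrally closed in the normal ring $A$, since $\Sigma$ is
irreducible. So it is the directed union of its finitely generated normal
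subrings $A_0$ with the same fraction field as $A$. We take
$X_0=\mathrm{Spec}\,A_0$ for a large $A_0$. Suppose that $A_0$ contains
generators $g$ of $I$ and their products with a set of generators of the
algebra $A$. Then $A_0[1/g]=A[1/g]$, so (1) holds.

\smallskip
(i): {\em For large $A_0$ the section $s$ is a pull-back from $X_0$.} Take a
finite affine covering $\{Y_i\}$ of $\overline Y$ and put
$Y_{ij}=Y_i\cap Y_j$. The graph of $\pi$ is closed in $V\times\overline Y$. So
$Y_{ij}\cap Y$ is affine, and its coordinate ring is generated by $A$ and
$\cO(Y_{ij})$.

Represent $\eta$ by a cocycle and lift its entries to
$\eta_{ij}\in\cO(Y_{ij})$. Represent $s$ by a cocycle
$s_{ij}\in\cO(Y_{ij}\cap Y)$ which agrees with $\eta_{ij}$ on $E$. By the
Nullstellensatz, a power of $s_{ij}-\eta_{ij}$ is a finite sum $\sum g_lh_l$
with $g_l\in I$ and $h_l\in\cO(Y_{ij})$. Let $A_0$ contain all these $g_l$. On
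a resolution of $X_0$ which maps to $\overline Y$, the function $s_{ij}$ is
then integral, hence regular, over $Y_{ij}$. The cocycle $(s_{ij})$ defines a
section $s_0$ of $\cG_{X_0}$ with $\nu^*s_0=s$.

\smallskip
(ii): {\em Shrinking the support.} The support of $s_0$ lies in
$B:=X_0\setminus\nu(V\setminus\Sigma)$. By Proposition 5, $s_0$ dies on the
normalized blow-up of an ideal $J=(j_1,\dots,j_r)\subset A_0$ with zero set in
$B$. Multiplying $J$ by the maximal ideal of $x_0$, we may assume that
$J\subset I$. Then $JA$ has radical $I$.

Choose generators $u_l\in I$ of the algebra $A_0$ and write
$u_l^N=\sum_aj_af_{al}$ with $f_{al}\in A$. Let $A_1\subset\C+I$ be the
normalization of the ring generated by $A_0$ and all products $j_af$, where
$f$ runs over all the $f_{a'l}$. Where these products all vanish, so do the
$u_l$. Hence their common zero set in $\mathrm{Spec}\,A_1$ is finite and lies
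over $x_0$. Near a point where $j_af\ne0$, the ideal $JA_1$ is generated by
$j_a$, because
$$j_{a'}=\frac{j_{a'}f}{j_af}\,j_a .$$
So, outside a finite set, $\mathrm{Spec}\,A_1$ maps to the normalized blow-up
of $J$. The pull-back of $s_0$ to $\mathrm{Spec}\,A_1$ therefore has finite
support, lying over $x_0$. Replace $A_0$ by $A_1$, and $s_0$ by the component
of this pull-back at the image of $\Sigma$. Its pull-back to $V$ is still $s$.
\qed

The next construction combines two classical sources of non-projectivity:
non-torsion line bundles near an exceptional set, as in [Gr] and [Mo 2], and
the small resolution of a node. We use two theorems.

\smallskip
(E) A finite module over the completion of a henselian noetherian local ring,
locally free on the punctured spectrum, is the completion of a finite module
[E, Th\'eor\`eme 3].

(RS) Let $\overline M$ be a normal projective variety of dimension at least
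four, and $H$ a general member of an ample base point free linear system. Then
$\mathrm{Cl}(\overline M)\to\mathrm{Cl}(H)$ is an isomorphism [RS, Theorem 1].

\st{Proposition 11}. {\em Let $V$ be a normal affine variety of dimension
$n\ge3$ and $\Sigma\subset V$ a closed subset of codimension at least two.
Suppose that $\nu:V\to X_0$ and $s_0$ are as in Proposition 10. Then there are
a complete normal K\"ahler variety $X$, two points $p',p''\in X$ with Zariski
neighbourhoods \'etale over $V$, and a complete curve $C\subset X_{\rm reg}$,
with the following property. Every Weil divisor on $X$ which is Cartier at
$p'$ and $p''$ has degree zero on $C$.}

{\em The points $p',p''$ lie over any prescribed point $p$ of the support of
$\nu^*s_0$. No quasi-projective open subset of $X$ contains $p'$, $p''$ and
$C$.}

\pf (i): {\em Two local divisor classes.} Put $s=\nu^*s_0$, and let
$\rho:\widetilde X_0\to X_0$ and $\pi:Y\to V$ be resolutions. For $t\in\R$ the
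class $ts_0\in H^1(\widetilde X_0,\cO)$ gives an analytic line bundle
$\ee(ts_0)$. Since $s_0$ vanishes outside $x_0$, over $X_0\setminus\{x_0\}$ it
comes from a cocycle $(s_{\alpha\beta})$ of functions on open subsets of
$X_0\setminus\{x_0\}$. Let $N_t$ be the line bundle on $X_0\setminus\{x_0\}$
with transition functions $\ee(ts_{\alpha\beta})$. It is the restriction of
the coherent analytic sheaf $\rho_*\ee(ts_0)$.

Let $\mathfrak T$ be the set of $t\in\R$ such that $\nu^*N_t$ is trivial on
$O\setminus\Sigma$ for some classical neighbourhood $O$ of $p$. This set is
countable. Indeed, a trivialization extends to the reflexive hull of
$\pi_*\ee(ts)$. So, near $\pi^{-1}(p)$, the bundle $\ee(ts)$ is defined by a
divisor supported on $\pi^{-1}(\Sigma)$. There are countably many germs of
such divisors, the kernel of $\ee$ in (1) has countable stalks, and
$s_p\neq0$. Hence we can fix $t_1>0>t_2$ such that
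\begin{equation}
k_1t_1+k_2t_2\notin\mathfrak T\qquad\mbox{for all }
(k_1,k_2)\in\Z^2\setminus\{(0,0)\}.
\end{equation}

Finite modules over a noetherian local ring are isomorphic if their
completions are. So, by (E), the germs of $\rho_*\ee(t_is_0)$ at $x_0$ come
from algebraic coherent sheaves on an \'etale neighbourhood of $x_0$. Let $Z$
be a normal projective compactification of this neighbourhood, and $z\in Z$
the chosen point over $x_0$. We identify the analytic germs $(Z,z)$ and
$(X_0,x_0)$.

Embed $V$ as an open subset of a normal variety $W$ which is projective and
birational over $X_0$. Then $W$ is the blow-up of an ideal. Pull this ideal
back to the \'etale neighbourhood and extend it to an ideal $\mathfrak a$ on
$Z$.

By Bertini's theorem there are distinct prime divisors $T_1,T_2$ on $Z$, not
contained in the zero set of $\mathfrak a$, such that
$\cO(-T_i)\cong N_{t_i}$ on a punctured classical neighbourhood of $z$. They
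are Cartier on a punctured Zariski neighbourhood of $z$. Both pass through
$z$, since $t_i\notin\mathfrak T$.

\smallskip
(ii): {\em A double covering.} Let $L$ be a sufficiently ample line bundle on
$Z$. Choose general sections
$$a\in H^0(Z,L),\qquad h\in H^0(Z,L^2(-T_1-T_2))\subset H^0(Z,L^2).$$
Then $a(z)\ne0$, and the divisor of $h$ is $T_1+T_2+T_3$ with $T_3$ prime. In
the total space of $L$, with tautological section $w$, put
$$Z_1:=\{w(w+a)=h\}.$$
The projection $f:Z_1\to Z$ is finite and flat of degree two. It is \'etale
over $z$ and over the generic points of the $T_i$. Let $z'$ and $z''$ be the
points over $z$ with $w=0$ and $w=-a$ respectively. The divisor of $w$ is
$S_1+S_2+S_3$, where $S_i$ is the copy of $T_i$ in the zero section. The
divisor $S_i$ agrees with $f^*T_i$ near $z'$, and does not contain $z''$.

Let $M$ be the complement of the zero section in $L|_{Z_{\rm reg}}$. As $a$
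and $h$ vary, the functions $a/w$ and $h/w^2$ embed $M$ in an affine space,
and $Z_1\cap M$ is a general hyperplane section. So $Z_1\cap M$ is smooth and
irreducible. It follows that $Z_1$ is irreducible and regular in codimension
one. Being finite and flat over $Z$, it is normal.

Apply (RS) to the normalization of the projective closure of $M$, which has
dimension $n+1\ge4$. We see that $\mathrm{Pic}(M)\to\mathrm{Pic}(Z_1\cap M)$
is surjective. So is $\mathrm{Pic}(Z_{\rm reg})\to\mathrm{Pic}(M)$. The only
divisors of $Z_1$ outside $M$ are the $S_i$, and their sum is in the class
$f^*L$. Therefore
\begin{equation}
\mathrm{Cl}(Z_1)=f^*\mathrm{Cl}(Z)+\Z S_1+\Z S_2 .
\end{equation}

\smallskip
(iii): {\em The variety $X$ and the curve $C$.} Let $J_i$ be the ideal of
$S_i$. For $i=1,2$ it is invertible on a punctured Zariski neighbourhood of
$z'$. So the blow-up of $J_1J_2$ on $Z_1\setminus\{z'\}$ can be glued to a
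neighbourhood of $z'$. This gives a complete variety $Z_2$ and a birational
morphism $Z_2\to Z_1$ which is an isomorphism near $z'$ and $z''$. Let $X$ be
the normalized blow-up of $\mathfrak a\cO_{Z_2}$.

Over Zariski neighbourhoods of $z'$ and $z''$, the variety $X$ is an \'etale
base change of $W$. Let $p'$ and $p''$ be the points over $p\in V\subset W$ in
these two parts.

Since $\dim T_1\ge2$ and $a,h$ are general, there is a smooth point $q$ of $Z$
at which $T_1$, $T_3$ and $\{a=0\}$ are smooth and meet transversally. We can
take $q$ outside $T_2$ and outside the zero set of $\mathfrak a$. Over $q$ the
variety $Z_1$ has the equation $w(w+a)=g_1g_3$, where $a,g_1,g_3$ are part of
a coordinate system on $Z$, and $J_1=(w,g_1)$. So $X\to Z_1$ is there the
small resolution of a node times a smooth factor. The fibre over $q$ is a
curve $C\cong\PP^1$ in $X_{\rm reg}$. Denoting strict transforms by the same
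letters, we have $(S_1.C)=-1$ and $(S_2.C)=0$. Divisors pulled back from $Z$
have degree zero on $C$.

\smallskip
(iv): {\em $X$ is K\"ahler.} Since $X\to Z_2$ is projective, it suffices to
treat $Z_2$. For $i=1,2$ and a large $m$, choose generating sections
$\sigma^i_l$ of $J_i\otimes f^*L^m$. They define morphisms $\phi_i$ from
$Z_2\setminus\{z'\}$ to projective spaces. Together with the map to $Z_1$,
these embed $Z_2\setminus\{z'\}$ in a product. Put $c_1=-t_2$ and $c_2=t_1$.
Both numbers are positive, and $c_1t_1+c_2t_2=0$. Let
$$\beta:=c_1\phi_1^*\omega_{FS}+c_2\phi_2^*\omega_{FS}.$$
If $\omega_1$ is the pull-back of a K\"ahler form on $Z_1$, then
$N\omega_1+\beta$ is K\"ahler on $Z_2\setminus\{z'\}$ for every $N>0$.

On a small punctured neighbourhood of $z'$ we have
$J_i\otimes f^*L^m\cong N_{t_i}$. So $\sigma^i_l$ is given there by local
holomorphic functions with
$\sigma^i_{l,\alpha}=\ee(t_is_{\alpha\beta})\sigma^i_{l,\beta}$. Because
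$c_1t_1+c_2t_2=0$, the function
$$\psi:=c_1\log\sum_l|\sigma^1_{l,\alpha}|^2
+c_2\log\sum_l|\sigma^2_{l,\alpha}|^2$$
does not depend on $\alpha$. It is a smooth potential for $\beta$ on the whole
punctured neighbourhood. Let $\chi$ be a cut-off function supported in the
neighbourhood and equal to $1$ near $z'$. Then $\beta-dd^c(\chi\psi)$ vanishes
near $z'$, so it has smooth local potentials on all of $Z_2$. The form
$\omega_1$ is K\"ahler near the support of $\chi$. Hence
$N\omega_1+\beta-dd^c(\chi\psi)$ is K\"ahler on $Z_2$ for $N\gg0$.

\smallskip
(v): {\em Degrees on $C$.} Let $D$ be a Weil divisor on $X$ which is Cartier
at $p'$ and $p''$. By (4),
$$D\sim f^*D_0+k_1S_1+k_2S_2+D',$$
where $D_0$ is a divisor on $Z$ and $D'$ is exceptional over $Z_1$. No
exceptional divisor meets $C$. None contains $p'$ or $p''$, because $\nu$ is
an open immersion outside the set $\Sigma$ of codimension at least two.

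Identify small classical neighbourhoods of $p'$ and $p''$ with one
neighbourhood $O$ of $p$. On $O\setminus\Sigma$, the sheaf $\cO(D)$ near $p''$
is $\nu^*\cO(D_0)$. Near $p'$ it is $\nu^*(\cO(D_0)\otimes N_t^{-1})$, where
$t=k_1t_1+k_2t_2$. Both are trivial when $O$ is small, so $t\in\mathfrak T$.
By (3) we get $k_1=k_2=0$, and $(D.C)=-k_1=0$.

Finally, suppose that a quasi-projective open set contains $p'$, $p''$ and
$C$. It has a hypersurface section which meets $C$, does not contain $C$, and
avoids $p'$ and $p''$. The closure of this section has positive degree on $C$,
a contradiction. \qed

\st{Theorem 12}. {\em For a normal variety $V$ of dimension at least three the
following are equivalent.}

(1) {\em $V$ is essentially 1-rational.}

(2) {\em Let $U$ be any Zariski open subset of a K\"ahler Moishezon variety
such that every singular germ of $U$ is analytically isomorphic to a germ of
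$V$. Then $U$ is quasi-projective.}

\pf Analytically isomorphic algebraic germs have a common \'etale
neighbourhood [A 1, Corollary 2.6]. So, under (1), any $U$ as in (2) is
essentially 1-rational, and Theorem 7 applies. If (1) fails, apply Lemma 9 and
Propositions 10 and 11. The union $U$ of $X_{\rm reg}$ and the two
neighbourhoods of $p'$ and $p''$ violates (2). \qed

In this proof the singularities of $X$ outside $U$ are not controlled. For
isolated singularities they can be removed.

\st{Theorem 13}. {\em Let $(V,0)$ be an isolated normal singularity of
dimension at least three which is not 1-rational. There is a complete
algebraic variety which is K\"ahler but not projective, and which has exactly
two singular points, both analytically isomorphic to $(V,0)$.}

\pf Isolated singularities are algebraic [A 1, Theorem 3.8]. So we may take
$V$ affine with $0$ as its only singular point. Apply Proposition 11 with
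$\Sigma=\{0\}$, $\nu=\mathrm{id}$ and any non-zero section $s_0$ of $\cG_V$.
The points $p'$ and $p''$ are isolated in $\mathrm{Sing}(X)$. Resolve the rest
of $\mathrm{Sing}(X)$ by a projective morphism which is an isomorphism over
$X_{\rm reg}\cup\{p',p''\}$. The result is K\"ahler. It is not projective,
since it contains $X_{\rm reg}\cup\{p',p''\}$ as an open subset. \qed

\begin{center}
{\bf Appendix: The case of surfaces}
\end{center}

A normal surface is essentially 1-rational exactly when its singularities are
rational. But some non-rational surface singularities force projectivity, even
without a K\"ahler metric.

\st{Proposition A-1}. {\em Let $X$ be a normal Moishezon surface with $K_X$
$\Q$-Cartier, and let $\pi:Y\to X$ be the minimal resolution. Write
$\pi^*K_X=K_Y+\Delta$. If every exceptional curve has coefficient greater than
$2$ in $\Delta$, then $X$ is projective.}

\pf The smooth surface $Y$ is projective. We may assume that $X$ is singular,
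and that $X_{\rm reg}$ contains no $(-1)$-curve, since such curves can be
contracted first. Choose $0<c<1$ such that the coefficients of $c\Delta$ still
exceed $2$. Put $P=K_Y+\Delta$ and $P_c=K_Y+c\Delta$. For an exceptional curve
$E_i$ we have $(P_c.E_i)=(1-c)(K_Y.E_i)\ge0$.

Suppose that $P_c$ is negative on an extremal ray of $\overline{NE}(Y)$. The
ray is not spanned by any $E_i$. So $\Delta$ is non-negative on it, and $K_Y$
is negative on it. Since $Y\ne\PP^2$, the ray is spanned by a curve $\Gamma$
which is a $(-1)$-curve or a fibre of a $\PP^1$-bundle. In both cases $\Gamma$
meets $\Delta$, so $(P_c.\Gamma)>-2+2=0$. This contradiction shows that $P_c$
is nef.

It follows that $P$ is nef and that $P^2=P_c^2-(1-c)^2\Delta^2>0$. It also
follows that every curve on $X$ of $K_X$-degree zero lies in $X_{\rm reg}$. By
the Hodge index theorem these curves are finite in number and have negative
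definite intersection matrix. Choose a divisor $N$ supported on them and
negative on each of them. Since $P$ is big, $mP-\pi^*N$ is effective for some
$m$. Hence, for $m'\gg m$, the $\Q$-Cartier divisor $m'K_X-N$ is positive on
every curve and has positive square. It is ample by the Nakai--Moishezon
criterion. \qed

The cone $V$ over a smooth plane curve of degree $d\ge5$ is not rational, and
its exceptional curve has coefficient $d-2$. Let $U$ be a Zariski open subset
of a Moishezon surface having only this singularity. Normalize the surface,
resolve its singularities outside $U$, and apply Proposition A-1. We see that
$U$ is quasi-projective. So Theorems 12 and 13 both fail in dimension two.

\begin{center}{\bf References}\end{center}
{\small
\begin{description}
\item[{[A 1]}] M. Artin, Algebraic approximation of structures over complete
local rings, Publ. Math. IH\'ES 36 (1969), 23--58.
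\item[{[A 2]}] M. Artin, Algebraization of formal moduli II, Ann. of Math. 91
(1970), 88--135.
\item[{[CH]}] B. Claudon, A. H\"oring, Projectivity criteria for K\"ahler
morphisms, arXiv:2404.13927.
\item[{[De]}] P. Deligne, Th\'eorie de Hodge III, Publ. Math. IH\'ES 44
(1974), 5--77.
\item[{[DB]}] Ph. Du Bois, Complexe de de Rham filtr\'e d'une vari\'et\'e
singuli\`ere, Bull. Soc. Math. France 109 (1981), 41--81.
\item[{[E]}] R. Elkik, Solutions d'\'equations \`a coefficients dans un anneau
hens\'elien, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 553--603.
\item[{[Fu]}] A. Fujiki, Closedness of the Douady spaces of compact K\"ahler
spaces, Publ. RIMS 14 (1978), 1--52.
\item[{[Gr]}] H. Grauert, \"Uber Modifikationen und exzeptionelle analytische
Mengen, Math. Ann. 146 (1962), 331--368.
\item[{[HLX]}] C. Hacon, Y. Li, L. Xie, Fujiki class $\mathcal C$ varieties
and a K\"ahler criterion, arXiv:2608.20588.
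\item[{[Ko]}] J. Koll\'ar, Seshadri's criterion and openness of projectivity,
arXiv:2105.06242.
\item[{[KK]}] J. Koll\'ar, S. Kov\'acs, Log canonical singularities are Du
Bois, J. Amer. Math. Soc. 23 (2010), 791--813.
\item[{[KM]}] J. Koll\'ar, S. Mori, Classification of three-dimensional flips,
J. Amer. Math. Soc. 5 (1992), 533--703.
\item[{[Mo 1]}] B. Moishezon, On $n$-dimensional compact varieties with $n$
algebraically independent meromorphic functions, Amer. Math. Soc. Transl. 63
(1967), 51--177.
\item[{[Mo 2]}] B. Moishezon, Singular K\"ahlerian spaces, in: Manifolds,
Tokyo 1973, Univ. Tokyo Press, 1975, 343--351.
\item[{[Na]}] Y. Namikawa, Projectivity criterion of Moishezon spaces and
density of projective symplectic varieties, Internat. J. Math. 13 (2002),
125--135.
\item[{[RS]}] G. V. Ravindra, V. Srinivas, The Grothendieck--Lefschetz theorem
for normal projective varieties, J. Algebraic Geom. 15 (2006), 563--590.
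\item[{[RG]}] M. Raynaud, L. Gruson, Crit\`eres de platitude et de
projectivit\'e, Invent. Math. 13 (1971), 1--89.
\item[{[VP]}] D. Villalobos-Paz, Moishezon spaces and projectivity criteria,
arXiv:2105.14630.
\item[{[V]}] C. Vuono, K\"ahler Moi\v sezon spaces which are projective
algebraic, Proc. Amer. Math. Soc. 123 (1995), 779--783.
\end{description}}

\end{document}
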